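\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ass}[thm]{Assumption}
\newtheorem{que}[thm]{Question}
\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\Q}{\mathbb Q}
\newcommand{\vep}{\varepsilon}
\newcommand{\Lap}{\mathsf L}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title{\bf Giant cultural domains for Axelrod's model on expander graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study Axelrod's model of cultural dissemination, with $F$ features and $q$ traits per feature, on large graphs of bounded degree. For every $q$ and every family of expanders, including random $3$-regular graphs, a single cultural domain is proven to cover nearly all of the final state with probability close to one. The only requirement is that $F$ exceed a constant that does not depend on the size of the graph. This establishes on these graphs the ordered phase predicted by simulations and mean-field theory. The proof changes the law of the model, on time windows of bounded length, to a law under which the features move across most edges as voter models with deterministic rates. The unbounded copying rates between nearly identical cultures are controlled by following the descendants of single flips.
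\end{abstract}

\tableofcontents

\section{Introduction and main results}
This paper addresses the existence of the ordered phase in the model of Axelrod~\cite{Ax}. In this model, neighbors imitate each other more often when they are more alike, and neighbors with nothing in common do not interact. The dynamics can therefore stop with many cultures present. Castellano, Marsili and Vespignani~\cite{CMV} predicted that it ends instead with a giant cultural domain when the number of traits lies below a critical value, which grows with the number of features.

We prove this prediction of order on expander graphs, for any number of traits. The idea of comparing with voter models comes from Chen's work on evolutionary games~\cite{Chen}, which builds on the voter model perturbations of~\cite{CDP}. There the law of a game is written as a density times the law of a reference voter model. Moments of the density are bounded in terms of the activity on discordant edges, and two-point functions are then computed by duality.

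\subsection{Axelrod's model and voter models}
Let $G=(V,E)$ be a finite simple graph with $N$ vertices. Each vertex holds a {\bf culture}, which is a list of $F$ features, and each feature shows one of $q$ traits. The {\bf overlap} $o_e$ of an edge $e$ is the fraction of features on which its endpoints agree.

At each step an oriented edge $(x,y)$ is chosen uniformly. With probability $o_{xy}$, the vertex $x$ copies from $y$ one feature, chosen uniformly among those on which they differ, if there are any. On a regular graph this is Axelrod's rule of choosing a site and then a neighbor. Initially all the $NF$ traits are independent and uniform.

The process is {\bf frozen} when every overlap is $0$ or $1$, and this happens eventually. A {\bf domain} of the final state is a connected component of the graph of edges with overlap $1$.

In continuous time, each feature performs a voter model in which the edge $e$ has rate $o_e/(1-o_e)$. The features interact only through these rates, which degenerate in two ways. They vanish at $o_e=0$, so that walls can form. They also grow to order $F$ near $o_e=1$, where they are very sensitive to a single feature.

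\subsection{Mean-field predictions and earlier results}
The transition in~\cite{CMV} is supported by simulations on the square lattice and by a mean-field calculation. Klemm et al.~\cite{KETS} found by simulation that the ordered phase widens when the lattice is rewired at random. Vazquez and Redner~\cite{VR} analyzed master equations for the model on random regular graphs. These arguments are not rigorous.

The rigorous theory is mainly one-dimensional. Lanchier~\cite{La} proved clustering for $F=q=2$ and fragmentation for $F<q$. Lanchier and Schweinsberg~\cite{LSw} proved clustering on $\mathbb Z$ for $q=2$ and all $F$. Lanchier and Scarlatos~\cite{LSc} proved fixation on $\mathbb Z$ when $F\le cq$, where $e^{-c}=c$. The thesis of Li~\cite{Li} considers the planar model in a limiting regime where $F$ and $q$ are both large.

We know of no earlier proof of ordering, with $F$ and $q\ge3$ fixed and $N\to\infty$, on a family of graphs of bounded degree. The difficulty is one of time scales. For fixed $F$, edges of overlap zero have positive density from the start, and more are created all the time. Trait frequencies, however, need a time of order $N$ to change. One has to show that such edges do not accumulate over this period.

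\subsection{Giant domains on expander graphs}
The main result is Theorem~\ref{thm:main}. Fix $q$, a bound on the degrees, a lower bound on the edge expansion, and $\vep>0$. If $F$ is a large enough constant, then on every large graph with these bounds, the final state has a domain of size at least $(1-\vep)N$ with probability at least $1-\vep$. Neither large degree nor near-optimal expansion is needed. Corollary~\ref{cor:rrg} applies the theorem to random regular graphs of any degree $\Delta\ge3$.

The central estimate is Proposition~\ref{prop:comp}. It says that the overlaps are essentially bounded below by their values for a system of independent voter models. In~\cite{Chen}, the Radon--Nikodym derivative has bounded moments on the whole diffusive time scale. Here we can only bound its second moment by $e^{\eta FN}$, with $\eta$ small, on a window of bounded length. This suffices because the deviations that we need to exclude cost $e^{-cFN}$. The same margin pays for guessing the future rates in advance, which costs $e^{CN}$.

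The comparison needs a separate argument on edges of overlap near $1$. Small clusters of such edges are contracted. Large clusters are shown in Lemma~\ref{lem:tight} to be almost static and almost insulated. We then chain the windows together, in the spirit of the stopping-time scheme of Basu and Sly~\cite{BS} for the evolving voter model.

Our lower bound on $F$ is very large, and we make no claim about the order of the critical value. We do not treat lattices, and we do not prove that a disordered phase exists.

\paragraph{Organization of the paper}
Section~\ref{sec:poisson} constructs the model. Section~\ref{sec:rn} defines the reference laws and bounds their Radon--Nikodym derivatives. Section~\ref{sec:comp} proves the comparison with voter models. Section~\ref{sec:main} states and proves the main theorem, and it is the only place where expansion is used. Section~\ref{sec:tight} proves the lemma on clusters of nearly identical cultures. A list of notations follows it.

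\section{A Poisson construction of Axelrod's model}\label{sec:poisson}
Throughout, all degrees are at most $\Delta$, where $\Delta\ge3$. We identify the traits with the unit vectors of $\mathbb R^q$, and write $\xi^i_t(x)$ for the trait in feature $i$ of vertex $x$ at time $t$. For $a,b\in(\mathbb R^q)^F$, put
\[
\la a,b\ra=\frac1F\sum_{i}a^i\cdot b^i,\qquad |a|=\la a,a\ra^{1/2},\qquad |a|_1=\frac1F\sum_i\|a^i\|_{\ell^1}.
\]
A {\bf field} is a map $f:V\to(\mathbb R^q)^F$. We set
\[
(f,g)=\sum_x\la f(x),g(x)\ra,\qquad \|f\|_1=\sum_x|f(x)|_1,
\]
and $|\nabla_ef|=|f(x)-f(y)|$ for $e=\{x,y\}$. Matrices indexed by $V$ act on fields in the variable $x$. A field is {\bf stochastic} if every $f^i(x)$ is a probability vector. In that case $|f(x)|\le1$ and $|\nabla_ef|^2\le2$.

For $e=\{x,y\}$, define
\[
o_e=\la\xi(x),\xi(y)\ra,\qquad d_e=1-o_e,\qquad c_e=o_e/d_e.
\]
Give each oriented edge $(x,y)$ an independent Poisson clock of rate $F$, with independent marks, and apply the update rule when it rings. If $x$ and $y$ differ in feature $i$, then $x$ copies that feature from $y$ at rate $c_e$. We call this a {\bf flip} of the site $(x,i)$ across $e$. The total flip rate on an oriented edge is $Fo_e$ if $d_e>0$, and is zero otherwise.

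The two orientations of an edge have the same rates. Hence the frequency vectors
\[
u^i_t=N^{-1}\sum_x\xi^i_t(x)
\]
are martingales. They are bounded and each flip moves one of them by a fixed amount, so the process freezes almost surely.

Given a time interval $[s,s+\tau]$, let $n(x)$ count the rings of the clocks $(x,\cdot)$ in it. These counts are independent Poisson variables with means at most $\Delta F\tau$. For $t$ in the interval,
\begin{equation}\label{eq:lip}
\|\xi_t-\xi_s\|_1\le\frac2F\sum_xn(x),\qquad |o_{xy}(t)-o_{xy}(s)|\le\frac{n(x)+n(y)}F.
\end{equation}
Call $x$ {\bf busy} if $n(x)>2\Delta F\tau$. This has probability at most $e^{-\Delta F\tau/3}$. The overlap of an edge with no busy endpoint moves by at most $4\Delta\tau$ during the interval.

We use two standard inequalities. The first is that of McDiarmid~\cite{McD}. If $X$ is a function of independent variables, and changing the $j$th variable changes $X$ by at most $a_j$, then $\E e^{\lambda(X-\E X)}\le\exp(\lambda^2\sum_j a_j^2/8)$ for all real $\lambda$. The second follows from Jensen's inequality: for $\lambda>0$,
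\begin{equation}\label{eq:max}
\E\max_{j\le J}X_j\le\lambda^{-1}\Big(\log J+\max_{j\le J}\log\E e^{\lambda X_j}\Big).
\end{equation}

Set $\theta=1/(20q)$. An edge is {\bf good} if $o_e\ge\theta$. Let $Nb(t)$ be the number of edges that are not good at time $t$.

\begin{lem}\label{lem:conc}
Suppose that the initial cultures are deterministic, or independent over the vertices. For $t\le T$ and all $N$ larger than a constant depending only on $(\Delta,F,T)$,
\[
\P\big(|b(t)-\E b(t)|>N^{-1/4}\big)\le N^{-3}.
\]
\end{lem}
\begin{proof}
Let $R=\lfloor\log N/(10\log\Delta)\rfloor$. For each edge $e$, run the process on the ball of radius $R$ around $e$. This gives the correct value of $o_e(t)$ unless some path of length $R$ from an endpoint of $e$ carries rings at decreasing times in $[0,T]$. That event has probability at most $2(\Delta FT)^R/R!$, which decays faster than every power of $N$.

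The initial culture and the clocks of one vertex affect at most $\Delta^{R+2}\le\Delta^2N^{1/10}$ of these local processes. By McDiarmid's inequality, the local count of edges that are not good deviates from its mean by $N^{3/4}/2$ with probability at most $2\exp(-cN^{3/10})$.
\end{proof}

\section{Reference laws and their Radon--Nikodym derivatives}\label{sec:rn}
In Sections~\ref{sec:rn}, \ref{sec:comp} and~\ref{sec:tight}, the initial law is arbitrary, and we fix integers $T\ge2$, $m\ge2$ and $L\ge16\Delta^2$. Constants $C$ depend only on $\Delta$, and constants $C_m$ only on $(\Delta,m)$. A term $o(1)$ tends to zero as $F\to\infty$ with $(\Delta,T,m,L)$ fixed, uniformly in the graph and the initial law.

First we choose a scale on which few edges have intermediate disagreement. Put $\kappa_l=L^{-5^{l-1}}$ for $1\le l\le L$, and $\tau_*=\kappa_L^3$. Multiples of $\tau_*$ are called {\bf grid times}.

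\begin{lem}\label{lem:mesh}
There are $\kappa\in\{\kappa_1,\dots,\kappa_L\}$ and a grid time $s_0\in[0,\kappa^3)$ with the following property. Let $\tau=\kappa^3$, $s_k=s_0+k\tau$ and $k_*=T/\tau-1$. Then
\[
\tau\sum_{k=0}^{k_*}g(s_k)\le\frac{\Delta T}L,\qquad\text{where }\ g(s)=\frac1N\,\E\,\#\{e:\kappa^5<d_e(s)\le\kappa\}.
\]
\end{lem}
\begin{proof}
The intervals $(\kappa_l^5,\kappa_l]$ are disjoint. So for some $l$, the average of the corresponding function $g$ over the grid times in $[0,T)$ is at most $\Delta/L$. These grid times split into progressions with step $\kappa_l^3$, and one progression has average at most $\Delta/L$.
\end{proof}

Fix this deterministic mesh. Its times $s_k$ are grid times. For the step $[s_k,s_{k+1}]$, we classify the edges according to their state at time $s_k$. An edge is
\begin{itemize}
\item {\bf tight} if $d_e\le\kappa^5$;
\item {\bf intermediate} if $\kappa^5<d_e\le\kappa$;
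\item {\bf loose} if $d_e>\kappa$.
\end{itemize}
The components of the graph of tight edges, including singletons, are called {\bf clusters}. A cluster is small if it has at most $m$ vertices. Let $W_k$ be the union of the other clusters. A loose edge with no endpoint in $W_k$ is {\bf standard}.

Next we give each edge a weight $\bar c_e$. It equals $1$ on tight edges. On a standard edge it is the least multiple of $\kappa$ strictly larger than $c_e(s_k)$. It equals $0$ on all other edges. Thus $\bar c_e\le1/\kappa$. If a standard edge has no busy endpoint, then throughout the step $d_e\ge\kappa/2$ and
\begin{equation}\label{eq:close}
|c_e-\bar c_e|\le\frac{8\Delta\tau}{\kappa^2}+\kappa\le9\Delta\kappa.
\end{equation}

Let $\Lap_k$ be the weighted Laplacian, $\Lap_kf(x)=\sum_{y\sim x}\bar c_{xy}\big(f(x)-f(y)\big)$. Let $\Pi_k$ be the orthogonal projection that averages over each small cluster and is the identity on $W_k$. Define
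\begin{equation}\label{eq:h}
K_k=\Pi_k(I-\tau\Lap_k)\Pi_k,\qquad h_0=\xi_0,\qquad h_{k+1}=K_kh_k.
\end{equation}
The norm of $\tau\Lap_k$ on $\ell^2(V)$ is at most $2\Delta\kappa^2\le1$, and $K_k$ is symmetric and doubly stochastic. The field $h_k$ plays the role of the mean of a voter model on the graph with its small clusters contracted.

The {\bf record} of a path is the list of the classes and weights of all edges in the steps $0\le k<k_*$. It determines the sets $W_k$ and the matrices $K_k$. The number of possible records is at most $e^{C'N}$, where $C'$ depends only on $(\Delta,T,L)$. In particular, $C'$ does not depend on $F$.

For each fixed record $r$, we define a reference law $\Q^r$ with the same initial law as $\P$. In step $k$, an edge that $r$ lists as standard has copying rate $\tilde c_e=\bar c_e$ whenever $|c_e-\bar c_e|\le9\Delta\kappa$. In all other cases $\tilde c_e=c_e$. The rates remain symmetric, and each oriented edge has total flip rate at most $F(o_e+9\Delta\kappa)\le2F$.

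\begin{prop}\label{prop:rn}
On $[0,T]$, the law $\P$ has a density $D$ with respect to $\Q^r$, and $\E^{\Q^r}[D^2]\le\exp(C\kappa TFN)$.
\end{prop}
\begin{proof}
We argue as in \cite[Proposition~3.1]{Chen}. Since $\tilde c_e>0$ whenever $c_e>0$, the density is
\[
D=\prod_{\rm flips}\frac{c_e}{\tilde c_e}\;\exp\Big(-\int_0^T\sum(c_e-\tilde c_e)\,dt\Big).
\]
Here the sum runs over the oriented edges and their discordant features, and the rates in the product are taken just before the flips. The variable
\[
D^2\exp\Big(-\int_0^T\sum\frac{(c_e-\tilde c_e)^2}{\tilde c_e}\,dt\Big)
\]
is the density of the chain with rates $c_e^2/\tilde c_e$, so it has mean one. The last sum has at most $\Delta FN$ terms. Each is at most $(9\Delta\kappa)^2/\kappa$, because $\tilde c_e\ge\kappa$ whenever $\tilde c_e\ne c_e$.
\end{proof}

\section{Comparison of the overlaps with voter models}\label{sec:comp}
For $t\in[s_k,s_{k+1}]$, define a coarse version of the configuration by
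\begin{equation}\label{eq:zeta}
\zeta_t=\Pi_k\xi_t\ \text{ off }W_k,\qquad \zeta_t=\xi_{s_k}\ \text{ on }W_k.
\end{equation}
Let $I_k$ be the sum of $o_e(s_k)$ over the loose edges with an endpoint in $W_k$. The next lemma is proven in Section~\ref{sec:tight}.

\begin{lem}\label{lem:tight}
For $k<k_*$, with $\zeta$ defined by \eqref{eq:zeta} for step $k$,
\[
\E\|\xi_{s_{k+1}}-\zeta_{s_{k+1}}\|_1+\tau\E I_k\le\tau N\Big(\frac Cm+C_m\big[\kappa+g(s_k)+g(s_{k+1})\big]+o(1)\Big).
\]
\end{lem}

The following is the main estimate of the paper.

\begin{prop}\label{prop:comp}
Given $T\ge2$ and $\eta>0$, one can choose $m$ and $L$ such that $\tau\le\eta$ and the following holds for all large $F$. The choices and the threshold for $F$ depend only on $(\Delta,T,\eta)$.
\begin{enumerate}
\item[\rm 1$^\circ$)] $\displaystyle\E\max_{k\le k_*}\sum_{e=\{x,y\}}\big(\la h_k(x),h_k(y)\ra-o_e(s_k)\big)_+\le\eta N$.
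\item[\rm 2$^\circ$)] $\displaystyle\E\,\tau\sum_{k<k_*}\sum_eo_e(s_k)|\nabla_eh_k|^2\le3N$.
\end{enumerate}
\end{prop}
\begin{proof}
\emph{Step 1: the dual functions.} For a symmetric matrix $A$, put $\Phi_A(f)=(f,Af)$. Suppose that $A$ has nonnegative entries and row sums at most $\Delta/2$. If $f$ and $f'$ are stochastic, then the entries of $Af$ lie in $[0,\Delta/2]$, and
\begin{equation}\label{eq:Philip}
|\Phi_A(f)-\Phi_A(f')|\le\Delta\|f-f'\|_1.
\end{equation}

Fix a record $r$, an index $j\le k_*$ and a set $B\subset E$. Let $A_j$ be half the adjacency matrix of $B$, and put $A_k=K_kA_{k+1}K_k$ for $k<j$. All these matrices are symmetric and nonnegative, with row sums at most $\Delta/2$. On the event that the record is $r$, telescoping gives
\begin{equation}\label{eq:tele}
\begin{split}
\sum_{e=\{x,y\}\in B}\big(o_e(s_j)-\la h_j(x),h_j(y)\ra\big)
={}&\Phi_{A_0}(\xi_{s_0})-\Phi_{A_0}(\xi_0)\\
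&+\sum_{k<j}\big[\Phi_{A_{k+1}}(\xi_{s_{k+1}})-\Phi_{A_{k+1}}(K_k\xi_{s_k})\big].
\end{split}
\end{equation}

\emph{Step 2: change of measure.} On any path, define $\zeta$ in each step by \eqref{eq:zeta}, using the clusters listed in $r$. Let $M=M(r,j,B)$ be the sum over $k<j$ of the increment of $\Phi_{A_{k+1}}(\zeta_t)$ during step $k$, minus its $\Q^r$-compensator.

Under $\Q^r$, the variable $M$ is the terminal value of a martingale. Its jumps are at most $2\Delta/F$ by \eqref{eq:Philip}, and its jump rate is at most $2\Delta FN$. We have $4\Delta\sqrt\kappa\le1$, and $e^z-1-z\le z^2$ for $|z|\le1$. Hence $\E^{\Q^r}\exp(-2\sqrt\kappa FM)\le\exp(C\kappa TFN)$. Proposition~\ref{prop:rn} and the Cauchy--Schwarz inequality now give
\[
\E\exp(-\sqrt\kappa FM)\le\exp(C\kappa TFN).
\]
The logarithm of the number of triples $(r,j,B)$ is at most $N$ times a constant that does not depend on $F$. So \eqref{eq:max} yields
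\begin{equation}\label{eq:M}
\E\max_{r,j,B}\big(-M(r,j,B)\big)\le\big(C\sqrt\kappa\,T+o(1)\big)N.
\end{equation}

\emph{Step 3: the compensator.} Now consider a path whose record is $r$. Fix a step, write $s=s_k$ and $A=A_{k+1}$, and drop the index $k$ elsewhere. Set $\psi_t=\Pi A\zeta_t$.

Flips in $W$ do not change $\zeta$. A flip at $x\notin W$ that adds $v$ to $\xi(x)$ changes $\Phi_A(\zeta)$ by
\[
2\la\psi(x),v\ra+(\Pi A\Pi)(x,x)\,|v|^2.
\]
The second term is nonnegative. So the density of the $\Q^r$-compensator is at least
\begin{equation}\label{eq:drift}
2\sum_{x\notin W}\sum_{y\sim x}\tilde c_{xy}\,\la\psi_t(x),\xi_t(y)-\xi_t(x)\ra,
\end{equation}
where edges with $d_e(t)=0$ are omitted.

The two orientations of a tight edge cancel in \eqref{eq:drift}, because $\psi_t$ is constant on each small cluster. This is why the large rates on tight edges do no harm. Any edge with $\tilde c_e=c_e$ contributes at most $Cc_ed_e=Co_e(t)$ in absolute value. By \eqref{eq:close}, a standard edge has $\tilde c_e=\bar c_e$ unless it has a busy endpoint.

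Let $\Lap^\circ$ be the part of $\Lap$ that comes from standard edges. Let $N_{\rm int}$ and $N_{\rm busy}$ count the intermediate edges and the busy vertices, and put $n_{\rm tot}=\sum_xn(x)$. Using \eqref{eq:lip}, we find that \eqref{eq:drift} is at least
\begin{equation}\label{eq:drift2}
-2(\psi_t,\Lap^\circ\xi_t)-C\big(N_{\rm int}+I+n_{\rm tot}/F+N_{\rm busy}/\kappa\big).
\end{equation}

A feature that is not constant on a small cluster is discordant on one of its tight edges. Hence $\|\xi_s-\zeta_s\|_1\le\Delta m\kappa^5N$. Across a tight edge, $\zeta_s$ is either constant or equal to $\xi_s$, so $\|(\Lap-\Lap^\circ)\zeta_s\|_1\le C\kappa^5N$. Also $\|\zeta_t-\zeta_s\|_1\le2n_{\rm tot}/F$, and all weights are at most $1/\kappa$. Therefore
\begin{equation}\label{eq:freeze}
\big|(\psi_t,\Lap^\circ\xi_t)-(\psi_s,\Lap\zeta_s)\big|\le\frac C\kappa\Big(\frac{n_{\rm tot}}F+m\kappa^5N\Big).
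\end{equation}
Finally, $K\xi_s=\zeta_s-\tau\Pi\Lap\zeta_s$ and $\tau^2/\kappa^2=\kappa\tau$, so
\begin{equation}\label{eq:expand}
\big|\Phi_A(K\xi_s)-\Phi_A(\zeta_s)+2\tau(\psi_s,\Lap\zeta_s)\big|\le C\kappa\tau N.
\end{equation}

\emph{Step 4: summing the errors.} By \eqref{eq:Philip} and \eqref{eq:drift2}--\eqref{eq:expand}, the $k$th bracket in \eqref{eq:tele} is at least the increment of $M$ in step $k$ minus $C\mathcal E_k$, where
\[
\mathcal E_k=\|\xi_{s_{k+1}}-\zeta_{s_{k+1}}\|_1+\tau(I_k+N_{\rm int})+\frac\tau\kappa\Big(N_{\rm busy}+\frac{n_{\rm tot}}F+m\kappa^5N\Big)+\kappa\tau N.
\]
This error does not depend on $j$ or $B$. Lemmas~\ref{lem:tight} and~\ref{lem:mesh}, together with $\kappa\le1/L$, give
\begin{equation}\label{eq:err}
\E\sum_{k<k_*}\mathcal E_k\le TN\Big(\frac Cm+\frac{C_m}L+o(1)\Big).
\end{equation}
The first difference in \eqref{eq:tele} is at most $\Delta\|\xi_{s_0}-\xi_0\|_1$ in absolute value, and this has mean at most $C\tau N$.

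Now take the minimum of \eqref{eq:tele} over $j$ and $B$, with $r$ the true record. By \eqref{eq:M} and \eqref{eq:err}, the left side of 1$^\circ$) is at most
\[
TN\big(C/m+C_m/L+C/\sqrt L+o(1)\big).
\]
We choose $m$, then $L$, and then $F$ large. This proves 1$^\circ$). We also arrange that $\tau\le\eta$ and that \eqref{eq:err} is at most $N/2$.

\emph{Step 5: the energy.} Put $f=\Pi_kh_k$. Since $\tau\Lap_k$ has spectrum in $[0,1]$,
\[
(h_k,h_k)-(h_{k+1},h_{k+1})\ge(h_k-f,h_k-f)+\tau(f,\Lap_kf).
\]
On the other hand,
\[
\sum_e(\bar c_e\wedge1)|\nabla_eh_k|^2\le2(f,\Lap_kf)+4\Delta(h_k-f,h_k-f).
\]
As $(h_0,h_0)=N$ and $4\Delta\tau\le2$, it follows that $\tau\sum_k\sum_e(\bar c_e\wedge1)|\nabla_eh_k|^2\le2N$.

On tight and standard edges we have $o_e(s_k)\le\bar c_e\wedge1$. The remaining edges contribute at most $2\tau\sum_k(N_{\rm int}+I_k)\le2\sum_k\mathcal E_k$ to the sum in 2$^\circ$). This has mean at most $N$.
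\end{proof}

\section{Ordering on expander graphs}\label{sec:main}
\subsection{Main theorem}
\begin{ass}[Expansion]\label{ass:exp}
All degrees of $G$ are at most $\Delta$. Every set $S\subset V$ with $|S|\le N/2$ is joined to its complement by at least $\gamma|S|$ edges.
\end{ass}

\begin{thm}[Main theorem]\label{thm:main}
Let $q\ge2$, $\Delta\ge3$, $\gamma>0$ and $\vep\in(0,1)$. There are constants $F_0$ and $t_0>0$, depending only on $(q,\Delta,\gamma,\vep)$, such that for every $F\ge F_0$ and all large $N$ the following holds. Run Axelrod's model from independent uniform traits on any graph with $N$ vertices that satisfies Assumption~\ref{ass:exp}. Then with probability at least $1-\vep$,
\begin{enumerate}
\item[\rm 1$^\circ$)] the process is not frozen at time $t_0N$, and
\item[\rm 2$^\circ$)] the final state has a domain with at least $(1-\vep)N$ vertices.
\end{enumerate}
\end{thm}

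The proof occupies Sections~\ref{sec:pers} and~\ref{sec:fix}. In this section, constants $C$ may depend on $(q,\Delta,\gamma)$. We use Cheeger's inequality in the following form~\cite{Mo}. Under Assumption~\ref{ass:exp}, every real function $f$ on $V$ with mean $\bar f$ satisfies
\begin{equation}\label{eq:cheeger}
\sum_x|f(x)-\bar f|^2\le\frac{2\Delta}{\gamma^2}\sum_e|\nabla_ef|^2.
\end{equation}
Summing over coordinates extends this to fields.

\subsection{Example: Axelrod's model on large random regular graphs}
For each $\Delta\ge3$ there is $\gamma>0$ such that a uniform random $\Delta$-regular graph satisfies Assumption~\ref{ass:exp} with probability tending to one~\cite{Bo}. Theorem~\ref{thm:main} therefore has the following consequence.

\begin{cor}\label{cor:rrg}
Fix $\Delta\ge3$, and let $S_{\max}$ be the size of the largest final domain on a uniform random $\Delta$-regular graph. For every $q\ge2$,
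\[
\lim_{F\to\infty}\liminf_{N\to\infty}\E[S_{\max}]/N=1.
\]
In particular, let $q_c(F)\in[1,\infty]$ be the least $q$ for which $\liminf_N\E[S_{\max}]/N=0$. Then $q_c(F)\to\infty$ as $F\to\infty$.
\end{cor}

\begin{que}
Is $q_c(F)$ finite, and how fast does it grow? Does Theorem~\ref{thm:main} 2$^\circ$) hold on the tori $(\mathbb Z/n\mathbb Z)^d$ for $d\ge2$?
\end{que}

\subsection{Proof of the main theorem: persistence of the overlaps}\label{sec:pers}
Call a configuration {\bf diverse} if, in at least half of the features, all $q$ traits have frequency at least $1/(2q)$. The mean $u=(u^i)$ of a diverse configuration satisfies
\begin{equation}\label{eq:div}
\la u,a\ra\ge\frac1{4q}=5\theta\quad\text{for every list $a$ of $F$ probability vectors.}
\end{equation}

\begin{lem}\label{lem:heal}
Let $0<\beta\le\gamma^2\theta^2/(32\Delta)$. One can choose $T$, and then $\eta\le\theta/(8\Delta)$ in Proposition~\ref{prop:comp}, such that the following holds for all large $F$ and then all large $N$.
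\begin{enumerate}
\item[\rm 1$^\circ$)] From independent uniform traits, $\E b(t)\le\beta/2$ for all $t\le T$.
\item[\rm 2$^\circ$)] Suppose that $\xi_0$ is deterministic and diverse, and that $\E b(s)\le2\beta$ at all grid times $s<T$. Then $\E b(T)\le\beta/2$.
\end{enumerate}
\end{lem}
\begin{proof}
1$^\circ$) Fix a record $r$, an index $k$ and a set $B\subset E$. Define $h_k$ by \eqref{eq:h} with the matrices of $r$, and put $X=\sum_{\{x,y\}\in B}\la h_k(x),h_k(y)\ra$. Since $\E\la\xi_0(v),\xi_0(w)\ra\ge1/q$ for all $v$ and $w$, we have $\E X\ge|B|/q$.

Changing one initial trait changes $X$ by at most $2\Delta/F$. By McDiarmid's inequality and \eqref{eq:max} with $\lambda=\sqrt F$, the maximum of $|B|/q-X$ over all $(r,k,B)$ has mean at most $o(1)N$. Combining this with Proposition~\ref{prop:comp} 1$^\circ$) gives, for every $k$,
\[
\E\sum_e\big(1/q-o_e(s_k)\big)_+\le(\eta+o(1))N.
\]
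Each $t\le T$ lies within $\tau\le\eta$ of some $s_k$. By \eqref{eq:lip}, we get $\E b(t)\le C\eta+o(1)$.

2$^\circ$) Let $NY$ be the maximum in Proposition~\ref{prop:comp} 1$^\circ$), so that $\E Y\le\eta$. By Proposition~\ref{prop:comp} 2$^\circ$), there is a deterministic $k<k_*$ with $\E\sum_eo_e(s_k)|\nabla_eh_k|^2\le6N/T$. Put
\[
\Gamma=\frac1N\sum_{e\text{ good at }s_k}|\nabla_eh_k|.
\]
The Cauchy--Schwarz inequality gives $\E\Gamma\le C/\sqrt T$. By Lemma~\ref{lem:conc} and Markov's inequality, the event $\Omega=\{b(s_k)\le3\beta,\ \Gamma\le\beta\}$ fails with probability at most $N^{-3}+C/(\beta\sqrt T)$. We work on $\Omega$.

Every $h_j$ has the same mean $u$ as $\xi_0$. Write $\rho_j(x)=|h_j(x)-u|$. By \eqref{eq:div},
\begin{equation}\label{eq:rho}
\la h_j(x),h_j(y)\ra\ge5\theta-\rho_j(x)\quad\text{for all }x,y.
\end{equation}
By \eqref{eq:cheeger},
\[
\sum_x\rho_k(x)^2\le\frac{2\Delta}{\gamma^2}(6\beta+2\beta)N\le\frac{\theta^2N}2.
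\]
So the sets $S_a=\{\rho_k>a\}$ have at most $N/2$ vertices for $a\ge\theta$.

Let $a\in[\theta,2\theta]$. At least $\gamma|S_{2\theta}|$ edges leave $S_a$. Each of them has $\la h_k(x),h_k(y)\ra\ge3\theta$ by \eqref{eq:rho}, so all but $NY/(2\theta)$ of them are good. A given edge leaves $S_a$ for a set of values $a$ of length at most $|\nabla_eh_k|$. Integrating over $a$, we obtain
\[
\theta\gamma|S_{2\theta}|\le(\Gamma+Y)N.
\]

The matrices $K_j$ are doubly stochastic, so by convexity $\sum_x(\rho_j(x)-2\theta)_+$ is nonincreasing in $j$. At $j=k$ it is at most $2|S_{2\theta}|$. Hence at most $C(\Gamma+Y)N$ vertices have $\rho_{k_*}>3\theta$.

An edge with an endpoint outside this set has $\la h_{k_*}(x),h_{k_*}(y)\ra\ge2\theta$ by \eqref{eq:rho}. All but $2NY/\theta$ such edges have overlap at least $3\theta/2$ at time $s_{k_*}$. Since $T-s_{k_*}\le\eta$, a given overlap falls by $\theta/2$ between $s_{k_*}$ and $T$ with probability at most $C\eta$. Altogether,
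\[
\E b(T)\le C\big(\beta^{-1}T^{-1/2}+\eta+N^{-3}\big).
\]
Choosing $T$ large and then $\eta$ small proves both assertions.
\end{proof}

\begin{prop}\label{prop:pers}
Let $\beta$ be as in Lemma~\ref{lem:heal}, let $t_0>0$, and start from independent uniform traits. For all large $F$, the following holds with probability tending to one as $N\to\infty$, uniformly over graphs satisfying Assumption~\ref{ass:exp}. At every time $t\le t_0N$ such that the configuration is diverse throughout $[0,t]$, at most $2\beta N$ edges have overlap below $\theta/2$.
\end{prop}
\begin{proof}
Let $t_1$ be the first grid time at which $b>\beta$. By Lemma~\ref{lem:heal} 1$^\circ$) and Lemma~\ref{lem:conc}, $\P(t_1\le T)\to0$.

Fix a grid time $t>T$, and condition on a diverse value $\xi$ of $\xi_{t-T}$. There are two cases.
\begin{itemize}
\item If $\E_\xi b(s)>2\beta$ for some grid time $s<T$, then Lemma~\ref{lem:conc} shows that $t_1<t$, except with probability $N^{-3}$.
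\item Otherwise, Lemma~\ref{lem:heal} 2$^\circ$) and Lemma~\ref{lem:conc} show that $b(t)\le\beta$, except with probability $N^{-3}$.
\end{itemize}
In either case, $t_1=t$ has conditional probability at most $N^{-3}$. There are $O(N)$ grid times up to $t_0N$. So with probability tending to one, $b\le\beta$ at all of them, for as long as the configuration stays diverse.

Between consecutive grid times, an edge with no busy endpoint loses overlap at most $4\Delta\tau_*\le\theta/2$. Vertices are busy independently, each with probability at most $e^{-\Delta F\tau_*/3}$. For large $F$, a given grid interval therefore has more than $\beta N/\Delta$ busy vertices with probability exponentially small in $N$. A union bound over the intervals finishes the proof.
\end{proof}

\subsection{Proof of the main theorem: near fixation of one feature}\label{sec:fix}
We show that one feature nearly fixes before the configuration stops being diverse. Choose $\delta\in(0,1/(4q)]$ with
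\[
\sqrt\delta\le\vep/4,\qquad(1+\Delta/\gamma)\sqrt\delta\le\vep,
\]
and set
\[
t_0=\frac{\vep}{1024\,q^2\Delta},\qquad\beta=\min\Big\{\frac{\gamma\delta}4,\frac{\gamma^2\theta^2}{32\Delta}\Big\}.
\]
Take $F$ large enough for Proposition~\ref{prop:pers}. In this subsection, $o(1)$ refers to the limit $N\to\infty$.

\emph{Step 1: diversity lasts until time $t_0N$.} With probability $1-o(1)$, all initial frequencies are at least $3/(4q)$. The total flip rate is at most $\Delta FN$, so Doob's inequality gives
\[
\E\sum_i\sup_{t\le t_0N}\|u^i_t-u^i_0\|_{\ell^2}^2\le8\Delta Ft_0.
\]
By Markov's inequality, more than half of the features move by $1/(4q)$ with probability at most $256q^2\Delta t_0=\vep/4$.

Let $\sigma'$ be the first time at which more than $2\beta N$ edges have overlap below $\theta/2$. Let $\mathcal A$ be the event that $\sigma'>t_0N$ and that the configuration is diverse throughout $[0,t_0N]$. By Proposition~\ref{prop:pers},
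\[
\P(\mathcal A)\ge1-\vep/4-o(1).
\]
On $\mathcal A$, some feature is discordant on at least $\gamma N/(2q)>2\beta N$ edges at time $t_0N$. One of these edges has positive overlap, so the process is not frozen.

\emph{Step 2: some feature nearly fixes.} Let $p^i_t$ be the frequency of the first trait in feature $i$. Let $\sigma$ be the first time at which some $p^i$ is at least $1-\delta$.

Suppose that $t<\sigma\wedge\sigma'$ and $p^i_t>\delta$. At least $\gamma\delta N$ edges join the first trait to another trait in feature $i$. At least half of them have $c_e\ge o_e\ge\theta/2$. So $p^i$ jumps by $1/N$ and by $-1/N$ at equal rates, each at least $\omega N$, where $\omega=\theta\gamma\delta/4$.

For $\lambda>0$, define
\[
w(t,p)=e^{-\omega\lambda^2t/N}\,\frac{\sinh\big(\lambda(p-\delta)_+\big)}{\sinh\lambda}\in[0,1).
\]
This function is convex in $p$. Its second difference with step $1/N$ is at least $(\lambda/N)^2w$. Hence each $w(t,p^i_t)$, stopped at $\sigma\wedge\sigma'$, is a submartingale. Different features never jump together, so the stopped product
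\[
Z_t=\prod_{i=1}^F\big(1-w(t,p^i_t)\big)
\]
is a supermartingale.

Put $a=\sinh(\lambda/(2q))/\sinh\lambda$. Since $a$ decays only exponentially in $\lambda$, we can fix $\lambda$, independently of $F$, with $e^{-\omega\lambda^2t_0}\le a/2$. When all initial frequencies are at least $3/(4q)$, we have $Z_0\le(1-a)^F$. On $\{\sigma\wedge\sigma'>t_0N\}$, we have $Z_{t_0N}\ge(1-a/2)^F$. Therefore, for large $F$,
\[
\P(\sigma\wedge\sigma'>t_0N)\le\Big(\frac{1-a}{1-a/2}\Big)^F+o(1)\le\frac\vep4+o(1).
\]

\emph{Step 3: the giant domain.} On $\{\sigma<\infty\}$, let $i$ be a feature with $p^i_\sigma\ge1-\delta$. Let $X$ be the set of vertices that do not hold the first trait in feature $i$ in the final state. Since $1-p^i$ is a nonnegative martingale, $|X|\le\sqrt\delta N$ except with conditional probability $\sqrt\delta\le\vep/4$.

In the final state, every edge of $G-X$ has positive overlap, and hence has overlap $1$. By Assumption~\ref{ass:exp}, the components of $G-X$ with at most $N/2$ vertices have total size at most $\Delta|X|/\gamma$. At most one component is larger. If $|X|\le\sqrt\delta N$, that component has at least
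\[
N-(1+\Delta/\gamma)|X|\ge(1-\vep)N
\]
vertices, and it lies in a single domain. The failure probabilities of the three steps add up to at most $3\vep/4+o(1)$. This proves Theorem~\ref{thm:main}.\qed

\section{Clusters of nearly identical cultures}\label{sec:tight}
This section proves Lemma~\ref{lem:tight}. We work under $\P$, fix a step $[s,s+\tau]$, and drop the index $k$. Write
\[
\mathcal R=\tau N\Big(\frac Cm+C_m\big[\kappa+g(s)+g(s+\tau)\big]+o(1)\Big),
\]
where the constants may increase from line to line. We use repeatedly that the two orientations of an edge flip at the same rate, and that the expected number of flips in the step is at most $\Delta F\tau N$.

\medskip\noindent\emph{Step 1: tight edges stay tight.} Let $U$ be the sum of $d_e(s+\tau)$ over the edges that are tight at time $s$. If such an edge has no busy endpoint, then
\[
d_e(s+\tau)\le\kappa^5+4\Delta\tau\le5\Delta\tau\le\kappa.
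\]
So at time $s+\tau$, either $d_e\le\kappa^5$, or $e$ is intermediate with $d_e\le5\Delta\tau$. It follows that
\begin{equation}\label{eq:U}
\E U\le\tau N\big(C\kappa^2+Cg(s+\tau)+o(1)\big).
\end{equation}
The small clusters contribute at most $2mU$ to $\|\xi_{s+\tau}-\zeta_{s+\tau}\|_1$, and $2m\E U\le\mathcal R$.

Call a site $(x,i)$ with $x\in W$ {\bf changed} if its traits at times $s$ and $s+\tau$ differ. It remains to show that the expected number of changed sites and $F\tau\E I$ are both at most $F\mathcal R$.

\medskip\noindent\emph{Step 2: tags and counters.} Consider a flip of a site $(x,i)$ with $x\in W$, across an edge $e$ that is not tight. Call it {\bf clean} if $e$ is loose, if $d_e\ge\kappa/2$ just before the flip, and if $(x,i)$ has not yet flipped in this step. Otherwise call it {\bf dirty}.

A dirty flip is of one of three kinds. It crosses an intermediate edge, or it crosses an edge with a busy endpoint, or it is a repeated flip of a site across an edge with $c_e\le2/\kappa$. At $x$, flips of the last kind occur at rate at most $2\Delta n(x)/\kappa$. Hence
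\begin{equation}\label{eq:dirty}
\E\#\{\text{dirty flips}\}\le F\tau N\big(2g(s)+o(1)+C\tau/\kappa\big)\le F\mathcal R.
\end{equation}

Each site in $W\times\{1,\dots,F\}$ carries a counter in $\{0,\dots,m\}$ and possibly a tag. At time $s$, all counters are $0$ and there are no tags. The flipping site is updated as follows.
\begin{itemize}
\item A clean flip gives it a new tag and counter $0$.
\item A dirty flip leaves it with no tag and counter $m$.
\item A flip across a tight edge gives it the tag of the source, or no tag if the source has none. Its counter becomes that of the source plus one, capped at $m$.
\end{itemize}
Sites with the same tag show the same trait in the same feature. A site is {\bf spoiled} if its counter equals $m$ at time $s+\tau$.

The two possible flips of a feature across a tight edge change the sum of the counters by amounts that add up to at most $2$. A clean flip does not change this sum, and a dirty flip raises it by at most $m$. So the expected final sum is at most $\Delta F\tau N+m\E\#\{\text{dirty flips}\}$. Dividing by $m$ gives
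\begin{equation}\label{eq:spoiled}
\E\#\{\text{spoiled sites}\}\le F\mathcal R.
\end{equation}

Let $n_\ell$ be the number of sites with tag $\ell$. Flips across tight edges raise and lower each $n_\ell$ by one at equal rates, and each such flip involves at most two tags. Other flips either create a tag of size one or lower some $n_\ell$ by at most one. Thus, at time $s+\tau$,
\begin{equation}\label{eq:tags}
\E\sum_\ell n_\ell^2\le2\Delta F\tau N,\qquad
\E\sum_\ell n_\ell\ge\E\#\{\text{clean flips}\}-\E\#\{\text{dirty flips}\}.
\end{equation}
Call a site {\bf heavy} if at time $s+\tau$ it has a tag with $n_\ell\ge m/2$. The first inequality in \eqref{eq:tags} gives
\begin{equation}\label{eq:heavy}
\E\#\{\text{heavy sites}\}\le4\Delta F\tau N/m\le F\mathcal R.
\end{equation}

Now take a loose edge with an endpoint in $W$. If it has no busy endpoint, it sends flips into $W$ at rate at least $F(o_e(s)-4\Delta\tau)$ throughout the step. All these flips are clean or dirty. By \eqref{eq:dirty} and the second inequality in \eqref{eq:tags},
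\begin{equation}\label{eq:I}
F\tau\E I\le\E\#\{\text{tagged sites at time }s+\tau\}+F\mathcal R.
\end{equation}

\medskip\noindent\emph{Step 3: blocks.} Partition $W$ into blocks that are connected by tight edges and have between $m$ and $(\Delta+1)m$ vertices. To do so, root a spanning tree of each cluster, and repeatedly cut off a minimal full subtree with at least $m$ vertices. Attach any remainder to the last piece cut off.

For a block $B$, let $B^+$ be the set of vertices that can be reached from $B$ along at most $m$ tight edges. Then $|B^+|\le C_m$, and each edge lies in at most $C_m$ of the sets $B^+$. Call a pair $(B,i)$ {\bf exceptional} if one of the following holds:
\begin{enumerate}
\item[(a)] feature $i$ is not constant on $B^+$ at time $s$;
\item[(b)] feature $i$ is not constant on $B$ at time $s+\tau$;
\item[(c)] at least two clean flips of feature $i$ occur in $B^+$.
\end{enumerate}
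At most $C_m\kappa^5FN$ pairs satisfy (a), and at most $FU$ pairs satisfy (b). Clean flips of feature $i$ in $B^+$ occur at rate at most $C_m/\kappa$. So (c) has probability at most $C_m(\tau/\kappa)^2=C_m\kappa\tau$ for each pair. By \eqref{eq:U}, the expected number of sites in exceptional pairs is at most $F\mathcal R$.

Let $(B,i)$ be a pair that is not exceptional, and let $\alpha$ be the trait of feature $i$ on $B^+$ at time $s$. Trace an unspoiled site of $B\times\{i\}$ backward from time $s+\tau$. After fewer than $m$ flips across tight edges, we arrive in $B^+$, either at time $s$ or at a clean flip.

In the first case, the site has trait $\alpha$ and no tag. In the second case, it has the tag of the unique clean flip of feature $i$ in $B^+$. Its trait then differs from $\alpha$, because that flip was the first flip of a site holding $\alpha$.

At time $s+\tau$, feature $i$ is constant on $B$. If its value is $\alpha$, then no site of $B\times\{i\}$ is changed, and all its tagged sites are spoiled. If its value is not $\alpha$, then all its unspoiled sites carry the same tag. Since $|B|\ge m$, at least half of its sites are then spoiled or heavy.

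In both cases, the number of sites of $B\times\{i\}$ that are changed or tagged is at most twice the number that are spoiled or heavy. Summing over the pairs and using \eqref{eq:spoiled} and \eqref{eq:heavy}, we get
\[
\E\#\{\text{sites that are changed, or tagged at time }s+\tau\}\le F\mathcal R.
\]
Together with Step 1 and \eqref{eq:I}, this proves Lemma~\ref{lem:tight}.\qed

\section*{List of frequent notations}
\noindent
$N,\Delta,\gamma$: the number of vertices, the degree bound and the edge expansion.\\
$F,q$: the number of features and the number of traits per feature.\\
$o_e,d_e,c_e$: the overlap, the disagreement and the copying rate of an edge.\\
$\theta,b(t)$: the threshold $1/(20q)$, and $1/N$ times the number of edges below it.\\
$\kappa,\tau,s_k,g$: the scale, the step, the mesh and the function in Lemma~\ref{lem:mesh}.\\
$W_k,\Pi_k$: the union of the large clusters, and averaging over the small clusters.\\
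$I_k$: the total overlap of the loose edges that touch $W_k$.\\
$\Q^r$: the reference law attached to a record $r$ (Section~\ref{sec:rn}).\\

\noindent\emph{Processes}\\
$\xi_t,u_t$: the configuration and its trait frequencies.\\
$h_k$: the voter mean defined in \eqref{eq:h}.\\
$\zeta_t$: the coarse configuration defined in \eqref{eq:zeta}.

\end{document}
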